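\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cG{\mathcal G}\def\cH{\mathcal H}\def\cL{\mathcal L}
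\def\cN{\mathcal N}\def\cP{\mathcal P}\def\cU{\mathcal U}
\def\cV{\mathcal V}\def\cg{\mathfrak g}\def\cu{\mathfrak u}
\def\bA{\mathbb A}\def\bG{\mathbb G}\def\bP{\mathbb P}
\def\bQ{\mathbb Q}\def\bR{\mathbb R}

\title{Stable $\cG$-bundles on curves via filtered vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Heinloth's theorem that stable torsors under a
parahoric group scheme on a curve have a separated coarse moduli space of
finite type. The weight defining stability is written as an average of
weights of filtered vector bundles. Separatedness then follows by
intersecting two lattices, and openness and boundedness follow from Quot
schemes. The proof works in every characteristic and needs no tameness
assumption.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

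The purpose of this article is to give a short proof of a theorem of
Heinloth \cite[Theorem 3.19]{He17}: if $\cG$ is a parahoric group scheme on
a curve and $\cL$ is an admissible line bundle on $\Bun_\cG$, then the
$\cL$-stable torsors have a separated coarse moduli space of finite type
(Theorem \ref{thm:main}). The original statement assumes that $\cG$ splits
over a tamely ramified extension. We will not need this.

By the Keel--Mori theorem one has to show that the stable locus is
separated, open and bounded. In \cite{He17} separatedness comes from a
general criterion involving equivariant blow ups, which is verified using
the ind-projectivity of Beilinson--Drinfeld Grassmannians. Openness and
boundedness come from canonical reductions. These are constructed with
Behrend's complementary polyhedra \cite{Be95} and combined with his
boundedness theorem for reductive group schemes. In characteristic $0$,
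Alper, Halpern-Leistner and Heinloth later obtained good moduli spaces for
all semistable torsors \cite[Theorem 8.1]{AHH23}, and Roth \cite{Ro26}
described the resulting S-equivalence. Both build on the theory of
\cite{He17}.

Our proof uses none of these tools and no result of \cite{He17}. It rests
on one observation: an admissible line bundle has the same weights as a
convex combination of determinant bundles, given by the Lie algebras of the
maximal parahorics containing $\cG$ (Proposition \ref{prop:average}). The
weight of a degeneration is then a positive combination of degrees of
subbundles, up to a constant. The only positivity we need is that
saturating a subsheaf does not decrease its degree.

The other ideas are adapted from earlier work. The definition of stability,
the Rees construction for $\cG$-torsors, and the use of the Iwasawa
decomposition and of the Cartan decomposition at the generic point are taken
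from \cite{He17}. Comparing two lattices goes back to Langton \cite{La75};
the symmetric form used here underlies S-completeness for coherent sheaves
in \cite{AHH23}. The dimension count for boundedness is that of Holla and
Narasimhan \cite{HN01} for constant groups, and the adelic notation follows
Harder \cite{Ha69}. Points of an apartment were introduced as stability
parameters by Boalch \cite{Bo11} and Balaji--Seshadri \cite{BS15}. For
generically split groups over $\mathbb C$, the related passage to a
parabolic adjoint bundle appears in \cite{BBP17}.

One point in the statement needs care. The definition of admissibility
involves the ranks of root spaces. If a simple factor of the group is a Weil
restriction from a field $L$, we count these ranks over $L$. This convention
is not specified in \cite{He17}, but without it the theorem is false
(Example \ref{ex:weil}). Our argument also applies to every line bundle
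satisfying the nefness hypothesis used in the original proof
(Remark \ref{rem:nef}).

The article is organized as follows. Section 1 expresses weights in terms of
vector bundles. Section 2 proves separatedness and a numerical criterion for
stability. Section 3 proves openness and boundedness and concludes. The first
appendix states the standard results that we quote, labelled (A1)--(A5) and
(B1)--(B3). The second discusses admissibility and is not used in the proof.

\section{The stability condition in terms of vector bundles}

\subsection{The setup}

Let $C$ be a smooth projective geometrically connected curve over a field
$k$. Let $\cG$ be a parahoric Bruhat--Tits group scheme on $C$. Thus $\cG$ is
smooth and affine with connected fibers, reductive outside a finite set
$\Ram(\cG)$, and parahoric at the points of this set. As in
\cite[Section 4]{He17} we extend the ground field freely, so the last
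condition is understood to hold over $\overline k$.

Until Section \ref{sec:conclusion} we assume that $k$ is algebraically
closed. All choices below are compatible with enlarging $k$, so what we prove
for $k$-points holds for all geometric points.

Put $F=k(C)$, $G=\cG_F$ and $\cg=\Lie G$. By (A1) we can fix a maximal split
torus $S\subset G$, with centralizer $T$, and a Borel subgroup $B=TU$. For a
closed point $x\in C$ let $O_x$ be the completed local ring and $K_x$ its
fraction field. For a $\cG$-torsor $\cE$ and a representation of $\cG$ on a
vector bundle $\cV$, we write $\cE(\cV)$ for the associated bundle, and
$\ad\cE=\cE(\Lie\cG)$.

Let $\Theta=[\bA^1/\bG_m]$, with coordinate $z$ on $\bA^1$. The \emph{weight}
$\wt$ of a line bundle on $\Theta$ is minus the exponent with which $\bG_m$
acts on its fiber at $0$. So it has a nonzero section exactly if $\wt\le0$.

\begin{definition}[{\cite[Definition 1.2]{He17}}]
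A torsor $\cE$ is \emph{$\cL$-stable} if $\dim\Aut(\cE)=0$ and
$\wt(f^*\cL)<0$ for every $f\colon\Theta\to\Bun_\cG$ with $f(1)\cong\cE$ and
$f(0)\not\cong\cE$. We write $\Bun^{st}_\cG$ for the substack of these
torsors.
\end{definition}

A central split torus of $G$ extends to $\cG$ by (B1) and acts on every
torsor. If it is nontrivial, then $\Bun^{st}_\cG$ is empty. We therefore
assume that there is no such torus. Then every cocharacter of $G$ over $F$
lies in the derived group $G^{der}$.

\subsection{Admissible line bundles}

For $x\in\Ram(\cG)$ choose a maximal split torus $S_x\subset G_{K_x}$ whose
apartment contains the facet $\Omega_x$ defining $\cG_{O_x}$. It reduces to a
maximal torus of the fiber $\cG_x$. Let $\Phi_x$ be its set of roots.

Fix $\chi_x\in X^*(\cG_x)$ for each such $x$; real coefficients may be
allowed. Let $\cL_{\chi_x}$ be the line bundle on $\Bun_\cG$ associated with
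$\cE_x$ by $\chi_x$, and let $\cL_{\det}$ have fiber
$\det H^*(C,\ad\cE)^{-1}$ at $\cE$. We consider
\[ \cL=\cL_{\det,\underline\chi}
   =\cL_{\det}\otimes\bigotimes_{x\in\Ram(\cG)}\cL_{\chi_x}. \]

\begin{definition}[{\cite[\S3.F]{He17}}]\label{def:adm}
The bundle $\cL$ is \emph{admissible} if
$\langle\chi_x,\check a\rangle\le\rk\cu_a$ for all $x$ and $a\in\Phi_x$,
where $\cu_a$ is the root space. The simple factor of $G^{ad}_{K_x}$
containing $a$ is the Weil restriction of an absolutely simple group over an
extension $L/K_x$, and the rank is counted over $L$.
\end{definition}

The longest roots of an absolutely simple quasi-split group have root spaces
of rank one. In an irreducible root system, reduced or not, every coroot is a
sum of at most two coroots of longest roots. So admissibility implies
\begin{equation}\label{eq:adm}
\langle\chi_x,\check a\rangle\le2
\qquad\text{for all }x\in\Ram(\cG),\ a\in\Phi_x .
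\end{equation}
From now on we assume only (\ref{eq:adm}).

\subsection{Weights of filtrations}

Let $\cF=\cF^{-m}\supset\dots\supset\cF^{m+1}=0$ be a filtration of a vector
bundle on $C$ by coherent subsheaves. Its weight is
\begin{equation}\label{eq:filt}
w(\cF^\bullet)=\sum_i i\deg\gr^i\cF
=\sum_{-m<i\le m}\deg\cF^i-m\deg\cF .
\end{equation}
The second expression shows that \emph{saturating the $\cF^i$ increases the
weight strictly, unless they are already subbundles.}

An \emph{adjoint lattice} is a representation of $\cG$ on a vector bundle
$\cV$ with generic fiber $\cg$. A \emph{generic cocharacter} of a torsor
$\cE$ is a homomorphism $\lambda\colon\bG_{m,F}\to\Aut_G(\cE_F)$. Let
$\cE(\cV)^{\lambda\ge i}$ be the subbundle whose generic fiber is the sum of
the eigenspaces of $\lambda$ with exponent at least $i$. We write
$w_\cV(\cE,\lambda)$ for the weight of this filtration.

A map $f\colon\Theta\to\Bun_\cG$ with $f(1)=\cE$ and an adjoint lattice $\cV$
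give an equivariant vector bundle on $C\times\bA^1$. As a graded module this
is $\bigoplus_i z^{-i}\cF^i$ for a filtration of $\cE(\cV)$ by subbundles,
and $\gr^i\cF$ is the eigenbundle of $f(0)(\cV)$ with exponent $i$. We write
$w_\cV(f)$ for the weight of this filtration. Since
$\sum_i i\rk\gr^i\cF=0$, Riemann--Roch gives
$\wt(f^*\cL_{\det})=w_{\Lie\cG}(f)$.

\subsection{Averaging over the vertices of a facet}

Fix $x\in\Ram(\cG)$. The apartment $A$ of $S_x$ is an affine space under
$V=X_*(S_x\cap G^{der})_\bR$. We identify $V$ with its dual by the Weyl
invariant scalar product
\begin{equation}\label{eq:form}
(\mu,\mu')=\sum_{b\in\Phi_x}
\dim_{K_x}(\cu_b)\,\langle b,\mu\rangle\langle b,\mu'\rangle .
\end{equation}
In this way the roots and $\chi_x$ become vectors in $V$. For $p\in A$ let
$\Lambda_p\subset\cg\otimes_FK_x$ be the Lie algebra of the parahoric group
scheme of $p$, and $\Lambda_{p,b}=\Lambda_p\cap\cu_b$. Put
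\[ \delta(p,q)=\sum_{b\in\Phi_x}[\Lambda_{p,b}:\Lambda_{q,b}]\;b\ \in V, \]
where $[\Lambda:\Lambda']$ is the length of $\Lambda/(\Lambda\cap\Lambda')$
minus that of $\Lambda'/(\Lambda\cap\Lambda')$.

\begin{lemma}\label{lem:theta}
There is a map $\theta\colon A\to A$ which commutes with the reflections in
the walls and satisfies $\theta(p)-\theta(q)=\delta(p,q)$. It fixes every
vertex.
\end{lemma}

\begin{proof}
Clearly $\delta(p,q)+\delta(q,r)=\delta(p,r)$. By (B1), a reflection $s$ with
linear part $\dot s$ satisfies $\delta(sp,sq)=\dot s\,\delta(p,q)$. Let $\pi$
be a uniformizer. For $\mu\in X_*(S_x)\cap V$, (B1) also gives
$\Lambda_{q+\mu,b}=\pi^{-\langle b,\mu\rangle}\Lambda_{q,b}$, so
$\delta(q+\mu,q)=\mu$. Hence the map
\[ A\to A,\qquad q\mapsto q+\delta(p,q) \]
is periodic under $X_*(S_x)\cap V$. Let $\theta(p)$ be its mean value. The
first two identities give the required properties. In particular $\theta(p)$
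lies on every wall through $p$, so vertices are fixed.
\end{proof}

\begin{lemma}\label{lem:facet}
For $p\in\Omega_x$, the point $y_x=\theta(p)-\chi_x$ lies in the closure
$\overline\Omega_x$.
\end{lemma}

\begin{proof}
Let $H$ be a wall and $s$ its reflection. If $p\in H$, then $s$ fixes
$\theta(p)$. Moreover $s$ is represented in $\cG(O_x)$, so $\dot s$ fixes the
character $\chi_x$. Thus $y_x\in H$.

If $p\notin H$, then $p-sp$ is a positive multiple of $\check a$ for an
indivisible root $a$. We have
$y_x-sy_x=\delta(p,sp)-\langle\chi_x,\check a\rangle a$, and therefore
\[ (y_x-sy_x,\check a)
=\sum_{b\in\Phi_x}[\Lambda_{p,b}:\Lambda_{sp,b}]\langle b,\check a\rangle
-2\langle\chi_x,\check a\rangle . \]
By (B2) every term of the sum is nonnegative. Also by (B2), the positive
multiples of $a$ contribute at least $2$, and so do the negative ones. By
(\ref{eq:adm}) the right hand side is at least $4-4=0$. So $y_x$ lies in the
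closed half-space bounded by $H$ that contains $p$. These conditions, for all
$H$, define $\overline\Omega_x$.
\end{proof}

\begin{proposition}\label{prop:average}
There are finitely many adjoint lattices $\cV_j$ and numbers $c_j>0$ with sum
$1$ such that, for every $f\colon\Theta\to\Bun_\cG$,
\[ \wt(f^*\cL)=\sum_jc_j\,w_{\cV_j}(f). \]
\end{proposition}

\begin{proof}
Write $y_x=\sum_vc_{x,v}v$ as a convex combination of vertices of
$\overline\Omega_x$, omitting zero coefficients. For $p_x\in\Omega_x$,
Lemma \ref{lem:theta} gives
\begin{equation}\label{eq:convex}
\sum_vc_{x,v}\,\delta(v,p_x)=y_x-\theta(p_x)=-\chi_x .
\end{equation}
For each choice $j=(v_x)_{x\in\Ram(\cG)}$ of such vertices put
$c_j=\prod_xc_{x,v_x}$. Let $\cV_j$ be obtained from $\Lie\cG$ by replacing
each completed stalk $\Lambda_{p_x}$ by $\Lambda_{v_x}$. By (B1) this is an
adjoint lattice.

Given $f$, trivialize $f(0)$ over $O_x$. The action of $\bG_m$ becomes a
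cocharacter $\mu_x$ of $\cG_{O_x}$. We can choose the trivialization so that
$\mu_x\in X_*(S_x)$: this is possible in the special fiber by conjugacy of
maximal tori, and it lifts because transporters of cocharacters are smooth
\cite[XI, 5.2]{SGA3}. Since the action is defined over $F$, it lies in the
derived group, so $\mu_x\in V$. Comparing the eigenbundles of $f(0)(\cV_j)$
and $\ad f(0)$ gives
\[ w_{\cV_j}(f)=w_{\Lie\cG}(f)+\sum_x(\delta(v_x,p_x),\mu_x). \]
By (\ref{eq:convex}) the average of these numbers is
$\wt(f^*\cL_{\det})-\sum_x\langle\chi_x,\mu_x\rangle=\wt(f^*\cL)$.
\end{proof}

We fix these $\cV_j$ and $c_j$ and put
$w(\cE,\lambda)=\sum_jc_j\,w_{\cV_j}(\cE,\lambda)$.

\section{Separatedness of the stable locus}

\subsection{Comparing two limits}

Let $R=k[[z]]$. Let $\cE,\cE'$ be $\cG$-torsors on $C_R$ with special fibers
$\cE_0,\cE_0'$, and let $\phi$ be an isomorphism between them over
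$C_{k((z))}$. For an adjoint lattice $\cV$, use $\phi$ to view $M=\cE(\cV)$
and $M'=\cE'(\cV)$ as subsheaves of $M[1/z]$. Let
$\cF^i\subset M/zM=\cE_0(\cV)$ be the image of $M^i=M\cap z^iM'$. This is a
finite filtration, because $z^mM\subset M'\subset z^{-m}M$ for large $m$.

\begin{lemma}\label{lem:limits}
Suppose that $\phi$ does not extend over $C_R$. Then there are nontrivial
generic cocharacters $\lambda$ of $\cE_0$ and $\lambda'$ of $\cE'_0$ such
that for every $\cV$:
\begin{enumerate}
\item[\rm(1)] the saturation of $\cF^i$ is $\cE_0(\cV)^{\lambda\ge i}$;
\item[\rm(2)] $w_\cV(\cE_0,\lambda)+w_\cV(\cE'_0,\lambda')\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The completed local ring of $C_R$ at the generic point of the special fiber
is $F[[z]]$. Both torsors are trivial over it, by (A1) and smoothness. By the
Cartan decomposition (A2) there are trivializations in which
$\phi=\lambda(z)$ with $\lambda\in X_*(S)$. If $\lambda$ were trivial, $\phi$
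would be a section of the affine morphism $\Isom(\cE,\cE')\to C_R$ defined in
codimension one, and it would extend because $C_R$ is regular. So
$\lambda\ne0$.

The trivializations make $\lambda$ a generic cocharacter of $\cE_0$ and
$\lambda'=-\lambda$ one of $\cE'_0$. Let $\cg=\bigoplus\cg_n$ be the grading
given by $\lambda$. Over $F[[z]]$ we have $M=\bigoplus\cg_n[[z]]$ and
$M'=\bigoplus z^{-n}\cg_n[[z]]$. Thus $\cF^i$ has generic fiber
$\bigoplus_{n\ge i}\cg_n$, which proves (1).

By symmetry, the image $\cF'^i$ of $M'\cap z^iM$ in $M'/zM'$ has saturation
$\cE'_0(\cV)^{\lambda'\ge i}$. Multiplication by $z^{-i}$ gives an isomorphism
\[ \gr^i\cF=M^i/(M^{i+1}+zM^{i-1})\ \cong\ \gr^{-i}\cF' . \]
Hence $w(\cF^\bullet)+w(\cF'^\bullet)=0$, and saturating gives (2).
\end{proof}

\subsection{A normal form for generic trivializations}

Let $\mathbf A$ be the ring of adeles of $F$ and $\mathbf O=\prod_xO_x$.
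Torsors with a generic trivialization are classified by
$G(\mathbf A)/\cG(\mathbf O)$. We write $\cE_g$ for the torsor given by $g$,
so that $\cE_g(\cV)$ has completed stalks $g_x\cV_{O_x}$.

\begin{lemma}\label{lem:iwasawa}
There is a finite set $\Sigma\subset G(\mathbf A)$ with
$G(\mathbf A)=U(\mathbf A)T(\mathbf A)\,\Sigma\,\cG(\mathbf O)$ such that
$\sigma_x^{-1}\lambda\sigma_x$ extends to a cocharacter of $\cG_{O_x}$ for
all $\sigma\in\Sigma$, $x\in C$ and $\lambda\in X_*(S)$.
\end{lemma}

\begin{proof}
We construct $\Sigma$ as a product of sets $\Sigma_x$. On a dense open subset
of $C$, the group $\cG$ is reductive and $S\subset B$ extend to a torus and a
Borel subgroup. There $\Sigma_x=\{1\}$ works, since the flag variety is
proper.

At any other point choose $S_x$ as before, and $h\in G(K_x)$ such that
$hS_xh^{-1}$ is the maximal split subtorus of $T_{K_x}$. Let $\Sigma_x$
consist of the elements $hn$, where $n$ runs through representatives of the
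finite Weyl group of $S_x$. The decomposition is (B3) for the Borel subgroup
$h^{-1}Bh$. The cocharacters $\sigma_x^{-1}\lambda\sigma_x$ lie in $S_x$, so
they extend.
\end{proof}

By (A1), every torsor with a generic cocharacter is therefore isomorphic to a
pair $(\cE_g,\lambda)$ with $g=ut\sigma$ as in the lemma and
$\lambda\in X_*(S)$ dominant. Define $d=d(t)\in X_*(S)_\bQ$ by
\[ \langle\nu,d\rangle=-\sum_x\ord_x\nu(t_x)
\qquad\text{for all characters $\nu$ of $T$ defined over $F$.} \]
Let $\cV$ be any representation of $\cG$. A subquotient $W$ of the $B$-module
$\cV_F$ defines a subquotient bundle $\cE_g(\cV)_W$. Its completed stalks are
the translates of those of $\cE_\sigma(\cV)_W$ by $u_xt_x$. Taking
determinants gives
\begin{equation}\label{eq:deg}
\deg\cE_g(\cV)_W=\langle\det W,d\rangle+\deg\cE_\sigma(\cV)_W .
\end{equation}
This also holds when $W$ is only defined on a finite Galois cover
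$\widetilde C\to C$, if degrees on $\widetilde C$ are divided by the degree
of the cover. Indeed, the sum of the orders of $\nu(t)$ over $\widetilde C$
and the pairing $\langle\nu,d\rangle$ are both additive and Galois invariant
in $\nu$, so it suffices to compare them for $\nu$ defined over $F$.

Define a scalar product on $X_*(S)_\bR$ as in (\ref{eq:form}), using the
roots of $S$ and dimensions over $F$. For dominant $\lambda$ the filtration
of $\cg$ is $B$-stable, so (\ref{eq:deg}) yields
\begin{equation}\label{eq:linear}
w(\cE_g,\lambda)=(d,\lambda)+w(\cE_\sigma,\lambda).
\end{equation}
By Lemma \ref{lem:iwasawa}, each $\cE_\sigma(\cV_j)$ is a direct sum of
eigenbundles for $S$. Hence the right hand side of (\ref{eq:linear}) is
\emph{linear} in $\lambda$.

\subsection{The numerical criterion}

\begin{proposition}\label{prop:criterion}
A torsor $\cE$ is $\cL$-stable if and only if $w(\cE,\lambda)<0$ for all
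nontrivial generic cocharacters $\lambda$.
\end{proposition}

\begin{proof}
Let $\cE$ be stable. We may assume that $\cE=\cE_g$ with $g=ut\sigma$ and that
$\lambda\ne0$ is dominant. Choose a dense open $C^\circ\subset C$ over which
$\lambda$ extends and $g$ is integral. For $x\notin C^\circ$ put
\[ \lambda_x=\sigma_x^{-1}\lambda\sigma_x,\qquad
g_x(z)=\lambda(z)u_x\lambda(z)^{-1}\,t_x\sigma_x . \]
Since $\lambda$ is dominant, $g_x(z)\in G(K_x[z])$. Use these elements to
glue the trivial torsors on $C^\circ\times\bA^1$ and on the schemes
$\Spec O_x[z]$ (formal gluing, \cite[Tag 05ES]{Stacks}). For $\tau\in\bG_m$
we have $g_x(\tau z)\lambda_x(\tau)=\lambda(\tau)g_x(z)$, so the actions of
$\bG_m$ through $\lambda$ and the $\lambda_x$ glue as well.

This defines $f\colon\Theta\to\Bun_\cG$ with $f(1)=\cE$. The group $\bG_m$
acts nontrivially on $f(0)$, so $f(0)\not\cong\cE$. The filtrations of
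$\cE(\cV_j)$ by subbundles given by $f$ and by $\lambda$ agree on $C^\circ$,
hence everywhere. By Proposition \ref{prop:average},
$w(\cE,\lambda)=\wt(f^*\cL)<0$.

Conversely, assume the inequalities. Let $f$ satisfy $f(1)=\cE$ and
$f(0)\not\cong\cE$. Apply Lemma \ref{lem:limits} to the constant family
$\cE_R$ and the restriction of $f$ to $\Spec R$. Here $M'$ comes from the
graded module defining $w_\cV(f)$, so the filtration $\cF^\bullet$ of the
lemma is the filtration attached to $f$. It consists of subbundles. By part
(1), $\wt(f^*\cL)=w(\cE,\lambda)<0$.

Finally, part (2) for two constant families shows that every $k((z))$-point
of $\Aut(\cE)$ is a $k[[z]]$-point. As $\Aut(\cE)$ is affine of finite type,
it has dimension $0$.
\end{proof}

\begin{corollary}\label{cor:sep}
If two torsors on $C_{k[[z]]}$ have $\cL$-stable special fibers, every
isomorphism between them over $k((z))$ extends over $k[[z]]$.
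\end{corollary}

\begin{proof}
Otherwise Lemma \ref{lem:limits} gives
$w(\cE_0,\lambda)+w(\cE_0',\lambda')\ge0$, whereas both terms are negative.
\end{proof}

\section{Openness and boundedness}

\subsection{Generic reductions and Quot schemes}

Let $\cE$ be a torsor on $C\times Z$, with $Z$ of finite type over $k$. Fix
$\lambda\in X_*(S)$ with exponents on $\cg$ in $[-m,m]$, finitely many adjoint
lattices $\cV_j$, and integers $e=(e_{ij})$ for $-m<i\le m$. Let $Q'\to Z$ be
the product of the Quot schemes of subsheaves
$\cF^i_j\subset\cE_\zeta(\cV_j)$, $\zeta\in Z$, of rank
$\dim\cg^{\lambda\ge i}$ and degree $e_{ij}$. It is proper over $Z$.

\begin{lemma}\label{lem:quot}
There is a reduced closed subscheme $Q(\lambda,e)\subset Q'$ whose geometric
points are those for which some generic trivialization of $\cE_\zeta$
identifies the generic fiber of every $\cF^i_j$ with $\cg^{\lambda\ge i}$.
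\end{lemma}

\begin{proof}
By (A1), $G^{ad}$ is a closed subgroup of $\GL(\cg)$. So the scheme-theoretic
stabilizer in $G$ of the filtration $\cg^{\lambda\ge\bullet}$ is the parabolic
subgroup $P_\lambda$, and $G/P_\lambda$ is a closed subscheme of a product of
Grassmannians of $\cg$. Spread this out over a dense open $C^\circ\subset C$
and twist by $\cE$. We get a closed subscheme $X$ of the product, over all
$i,j$, of the Grassmann bundles of the $\cE(\cV_j)$ on $C^\circ\times Z$.

Let $D\subset C^\circ\times Q'$ be the open set where all universal quotients
are locally free. It contains the generic point of every fiber over $Q'$, and
it maps to the product of Grassmann bundles. The points of $D$ that do not
map to $X$ form an open set, whose image in $Q'$ is open by flatness. Let
$Q(\lambda,e)$ be the complement of this image. A geometric point with values
in $\kappa$ lies in it exactly if the generic fibers of the $\cF^i_j$ define
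a $\kappa(C)$-point of $X$. By (A1) this is the stated condition.
\end{proof}

Choose $\omega_1,\dots,\omega_r\in X_*(S)$ that are positive multiples of the
fundamental coweights.

\begin{proposition}\label{prop:open}
The substack $\Bun^{st}_\cG\subset\Bun_\cG$ is open.
\end{proposition}

\begin{proof}
Take $\cE$ as above with $Z$ connected, and the lattices of Proposition
\ref{prop:average}. By Proposition \ref{prop:criterion} and the linearity in
(\ref{eq:linear}), a geometric fiber $\cE_\zeta$ is not stable exactly if
$w(\cE_\zeta,\omega_l)\ge0$ for some $l$ and some generic trivialization.
Saturation does not decrease weights. So the non-stable locus is the union of
the images of those $Q(\omega_l,e)$ for which
\[ \sum_jc_j\Big(\sum_ie_{ij}-m\deg\cE_\zeta(\cV_j)\Big)\ge0 . \]
These images are closed. If $Q(\omega_l,e)$ is nonempty, each $e_{ij}$ is
bounded above, because $h^0(\cF^i_j)\le h^0(\cE_\zeta(\cV_j))$ is bounded on
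$Z$. Since all $c_j>0$, the inequality leaves only finitely many $e$.
\end{proof}

\subsection{Boundedness for stable torsors}

Let $2\rho=\det\Lie U\in X^*(S)$.

\begin{lemma}\label{lem:nagata}
There is a constant $c$ such that every torsor $\cE$ is isomorphic to some
$\cE_{ut\sigma}$ with $\langle2\rho,d(t)\rangle\ge-c$.
\end{lemma}

\begin{proof}
Fix $\lambda\in X_*(S)$ with $P_\lambda=B$. The degrees of subsheaves of
$\ad\cE$ are bounded above, so we can choose a generic trivialization
maximizing the integer $w_{\Lie\cG}(\cE,\lambda)$. Write $\cE=\cE_{ut\sigma}$
accordingly, and put $\cF^i=(\ad\cE)^{\lambda\ge i}$. Consider the projective
scheme $Q=Q(\lambda,e)$ for $Z=\Spec k$, the single lattice $\Lie\cG$ and
$e_i=\deg\cF^i$. We estimate its dimension in two ways.

By maximality, every $k$-point of $Q$ is a filtration by subbundles. So we
have a morphism from $Q\times C$ to the flag bundle of $\ad\cE$. For
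$x\in C^\circ$ it restricts to a map from $Q$ to the fiber $X_x$, which has
dimension $\dim G/B$. If this map contracted a complete irreducible curve,
then by the rigidity lemma the curve would be contracted at every point of
$C$. All its points would then be the same filtration, which is absurd. Hence
$\dim Q\le\dim G/B$.

Let $\cH=\Aut_\cG(\cE)$, a smooth affine group scheme on $C$ with generic
fiber $G$. Let $\cB\subset\cH$ be the schematic closure of $B$, and let $\cN$
be the normal bundle of the unit section of $\cH/\cB\to C$; see (A4). The
orbit map induces $\ad\cE\to\cN$, which is generically surjective with kernel
$\cF^0$. Thus the Euler characteristics satisfy
$\chi(\ad\cE/\cF^0)\le\chi(\cN)$.

The group $\cB$ preserves $\cF^\bullet$, so $\cH/\cB$ maps to the flag bundle,
by a closed immersion over $F$. Sections of $\cH/\cB$ therefore give
filtrations, distinct sections give distinct filtrations, and the degrees are
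locally constant in families. So the reduced connected component of the unit
section in the space of sections injects into $Q$. By (A4),
\[ \chi(\ad\cE/\cF^0)\le\chi(\cN)\le\dim Q\le\dim G/B . \]
By (\ref{eq:deg}) and Riemann--Roch, the left hand side is
$-\langle2\rho,d\rangle$ plus a number depending only on $\sigma\in\Sigma$.
\end{proof}

\begin{proposition}\label{prop:bounded}
The stack $\Bun^{st}_\cG$ is of finite type.
\end{proposition}

\begin{proof}
Let $\cE$ be stable and write it as in Lemma \ref{lem:nagata}. All bounds
below are independent of $\cE$. By Proposition \ref{prop:criterion} and
(\ref{eq:linear}), each $(d,\omega_l)$ is bounded above. Since $2\rho$ is
positive on the simple coroots, we have
$\langle2\rho,d\rangle=\sum_ln_l(d,\omega_l)$ with constants $n_l>0$. This sum
is bounded below. So $d$ lies in a bounded subset of $X_*(S)_\bR$.

Take the representation $\cV$ of (A3) and a Galois cover $\widetilde C\to C$
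splitting $T$. Over $k(\widetilde C)$ the $B$-module $\cV_F$ has a complete
flag. By (\ref{eq:deg}), the pullback of $\cE(\cV)$ to $\widetilde C$ is then
an iterated extension of line bundles of bounded degree. Hence
$\deg\cE(\cV)$ is bounded, and the degrees of all subsheaves of $\cE(\cV)$
are bounded above. Vector bundles with these properties form a bounded
family. By (A3), the open substack $\Bun^{st}_\cG$ is contained in an open
substack of finite type.
\end{proof}

\subsection{Conclusion}\label{sec:conclusion}

\begin{theorem}\label{thm:main}
Let $C$ be a smooth projective geometrically connected curve over a field
$k$, let $\cG$ be a parahoric Bruhat--Tits group scheme on $C$, and let
$\cL=\cL_{\det,\underline\chi}$ be admissible. Then the $\cL$-stable torsors
form an open substack of $\Bun_\cG$. It has a coarse moduli space, which is a
separated algebraic space of finite type over $k$.
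\end{theorem}

\begin{proof}
Over $\overline k$ the stable locus is open and of finite type by
Propositions \ref{prop:open} and \ref{prop:bounded}. Its diagonal is affine
by (A3). The valuative criterion for the diagonal may be tested on the rings
$\kappa[[z]]$ with $\kappa$ algebraically closed, so it holds by Corollary
\ref{cor:sep}. Thus the diagonal is finite.

Stability is a condition on geometric points, so this open substack is
invariant under $\Aut(\overline k/k)$ and descends to $k$. Being of finite
type and having finite diagonal descend too. The Keel--Mori theorem (A5) now
applies.
\end{proof}

\section{Appendix: The standard results that we use}

\subsection{Reductive groups and stacks of torsors}

\begin{enumerate}
\item[(A1)] For $k$ algebraically closed, a connected reductive group $G$
over $F=k(C)$ is quasi-split and $H^1(F,G)=1$ \cite[8.6]{BoS68}. Every
cocharacter of $G$ is $G(F)$-conjugate to a dominant element of $X_*(S)$, and
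$G(F)\to(G/P)(F)$ is onto for parabolic $P$ \cite[\S\S4--5]{BoT65}. The kernel
of the adjoint representation is the scheme-theoretic center
\cite[Proposition 3.3.8]{Co14}.

\item[(A2)] (Cartan decomposition.) Every element of $G(F((z)))$ lies in
$G(F[[z]])\,\lambda(z)\,G(F[[z]])$ for some $\lambda\in X_*(S)$
(\cite[4.4.3]{BT72}; see \cite{AHH21} for a short proof).

\item[(A3)] For a smooth affine group scheme $\cG$ on $C$, the stack
$\Bun_\cG$ is algebraic and locally of finite type, with affine diagonal.
There is a representation $\cV$ for which $\Bun_\cG\to\Bun_{\GL(\cV)}$ is of
finite type. See \cite[Proposition 1]{He10} and \cite[Section 2]{AH21}. The
latter is written over a finite field, but its argument works over any field:
one chooses $\cV$ so that $\GL(\cV)/\cG$ is equivariantly open in an affine
$C$-scheme of finite type, and the sections of an affine $C$-scheme of finite
type form a scheme of finite type.

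\item[(A4)] The quotient of a smooth affine group scheme on $C$ by a flat
closed subgroup scheme is a smooth separated $C$-scheme of finite type
\cite[Th\'eor\`eme 4.C]{An73}. The sections of such a scheme form an algebraic
space, locally of finite type \cite[\S6]{Ar69}. At a section with normal
bundle $\cN$ it has tangent space $H^0(\cN)$ and obstructions in $H^1(\cN)$,
hence dimension at least $\chi(\cN)$ \cite[I.2]{Ko96}.

\item[(A5)] An algebraic stack of finite type over a field with finite
diagonal has a coarse moduli space, which is separated and of finite type
(\cite{KM97}, \cite[Theorem 1.1]{Co05}).
\end{enumerate}

\subsection{Bruhat--Tits group schemes}

Let $O=k[[\pi]]$ with $k$ algebraically closed, and let $K$ be its fraction
field. Let $G$ be connected reductive over $K$, and let $S'$ be a maximal
split torus, with normalizer $N$ and apartment $A$ in the reduced building.
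For $p\in A$ let $\cP_p$ be the parahoric group scheme, which depends only on
the facet of $p$, and $\Lambda_p=\Lie\cP_p$. For (B1) and (B2) see
\cite[\S\S4.3, 4.6]{BT84} or \cite[\S\S1, 3]{Ti79}.

\begin{enumerate}
\item[(B1)] The torus $S'$ extends to a split torus in $\cP_p$ whose special
fiber is a maximal torus. Conjugation by $n\in N(K)$ carries $\cP_p$ to
$\cP_{np}$. For $\mu\in X_*(S'\cap G^{der})$, the element $\mu(\pi)^{-1}$
translates $A$ by $\mu$. Reflections in walls are represented in $N(K)$, and
in $\cP_p(O)$ if the wall contains $p$. If $q$ lies in the closure of the
facet of $p$, the identity of $G$ extends to a homomorphism $\cP_p\to\cP_q$.

\item[(B2)] For an indivisible root $a$, the closure $\cU_{a,p}$ of the root
group $U_a$ in $\cP_p$ is smooth with connected fibers. Its Lie algebra is
$\Lambda_{p,a}\oplus\Lambda_{p,2a}$, where the second summand is zero if $2a$
is not a root. Its $O$-points are the elements of $U_a(K)$ fixing $p$. Each
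nontrivial element of $U_a(K)$ fixes exactly a half-space of $A$ on which $a$
is bounded below, and the walls are the boundaries of these half-spaces.

Consequently $\Lambda_{q,b}\subset\Lambda_{p,b}$ whenever
$\langle b,p-q\rangle\ge0$. If $p$ and $q$ lie strictly on opposite sides of a
wall parallel to $\ker a$, then $\Lie\cU_{a,p}\ne\Lie\cU_{a,q}$. Otherwise
the homomorphism between these two distinct models would be \'etale and
birational, hence an isomorphism because the fibers are connected.

\item[(B3)] (Iwasawa decomposition.) For every Borel subgroup $B'\supset S'$
we have $G(K)=B'(K)N(K)\cP_p(O)$ \cite[7.3.1]{BT72}.
\end{enumerate}

\section{Appendix: On the admissibility condition}

\begin{remark}\label{rem:nef}
We used admissibility only to obtain $y_x\in\overline\Omega_x$. The proof in
\cite{He17} uses, through Proposition 3.3 there, that $\cL$ is nef on the
affine flag variety at each $x$. This also implies $y_x\in\overline\Omega_x$.

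Indeed, the first part of the proof of Lemma \ref{lem:facet} holds for any
$\chi_x$. It remains to consider the walls $H\not\ni p$ of one alcove whose
closure contains $p$. The reflection $s$ in such a wall defines a Schubert
line with $S_x$-fixed points $1$ and $s$. The characters of $S_x$ on the
fibers of $\cL$ at these points are $\chi_x$ and $\dot s\chi_x+\delta(p,sp)$,
which differ by $y_x-sy_x$. So the degree of $\cL$ on the line is
$\gamma\cdot(y_x-sy_x,\check a)$ with $\gamma\ne0$ independent of $\chi_x$.
For $\chi_x=0$ the pairing is positive, and $\cL_{\det}$ is nef because it is
pulled back from the affine Grassmannian of $\GL(\cg)$. Thus $\gamma>0$, and
nefness of $\cL$ gives the required inequality.
\end{remark}

\begin{example}\label{ex:weil}
The theorem would be false if the ranks in Definition \ref{def:adm} were
counted over $K_x$ for Weil restrictions. Let $k=\mathbb C$. On $\bP^1$ take
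the model of $\mathrm{SL}_2$ that is Iwahori at $x_0=0$ and at four general
points $x_1,\dots,x_4$. Let $\cG$ be its Weil restriction along the cube map
$\bP^1\to\bP^1=C$. A $\cG$-torsor is a rank two bundle $W$ on the covering
line with trivialized determinant and lines $\ell_i\subset W_{x_i}$. Take
$\cL=\cL_{\det}\otimes\ell_0^{\otimes3}$. Then
$|\langle\chi_0,\check a\rangle|=3=\dim_{K_0}\cu_a$.

Nontrivial degenerations are given by a line subbundle $I\subset W$ and
exponents $\pm n$ with $n>0$. Put $\epsilon_i=1$ if $I_{x_i}=\ell_i$ and
$\epsilon_i=-1$ otherwise. The graded pieces of the adjoint bundle with
exponents $\pm2n$ are $I^{\pm2}(-\sum_{\epsilon_i=\mp1}x_i)$. So the weight of
$\cL$ is $n$ times
\[ 8\deg I+2\sum_{i=0}^4\epsilon_i-3\epsilon_0
=8\deg I-\epsilon_0+2(\epsilon_1+\dots+\epsilon_4). \]
Let $W$ be trivial, so that $\ell_i\in\bP^1$. Over $k((z))$ the configurations
\[ (\ell_0,\dots,\ell_4)=(z,0,z^2,1,\infty)
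\quad\text{and}\quad(z^{-1},0,1,z^{-2},\infty) \]
are isomorphic. Their limits $(0,0,0,1,\infty)$ and
$(\infty,0,1,\infty,\infty)$ are not.

All these configurations are stable. Each contains three distinct lines, so
its automorphism group is finite. If $\deg I\le-2$, the weight is negative. If
$\deg I=-1$, a nonnegative weight would require an automorphism of $\bP^1$
taking $x_i$ to $\ell_i$ for $1\le i\le4$, and there is none. If $\deg I=0$,
at most two of $\epsilon_1,\dots,\epsilon_4$ are positive, and when two are,
$\epsilon_0=1$. So the weight is again negative. Thus a stable family has two
distinct stable limits, and no separated coarse moduli space exists.
\end{example}

\begin{thebibliography}{AHH23}

\bibitem[AHH21]{AHH21} J.~Alper, D.~Halpern-Leistner, J.~Heinloth,
\emph{Cartan--Iwahori--Matsumoto decompositions for reductive groups},
Pure Appl. Math. Q. 17 (2021); arXiv:1903.00128.

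\bibitem[AHH23]{AHH23} J.~Alper, D.~Halpern-Leistner, J.~Heinloth,
\emph{Existence of moduli spaces for algebraic stacks},
Invent. Math. 234 (2023).

\bibitem[An73]{An73} S.~Anantharaman, \emph{Sch\'emas en groupes, espaces
homog\`enes et espaces alg\'ebriques sur une base de dimension 1},
M\'em. Soc. Math. France 33 (1973).

\bibitem[AH21]{AH21} E.~Arasteh Rad, U.~Hartl, \emph{Uniformizing the moduli
stacks of global $\mathfrak G$-shtukas}, Int. Math. Res. Not. (2021);
arXiv:1302.6351.

\bibitem[Ar69]{Ar69} M.~Artin, \emph{Algebraization of formal moduli I},
in: Global Analysis, Univ. Tokyo Press, 1969.

\bibitem[BBP17]{BBP17} V.~Balaji, I.~Biswas, Y.~Pandey, \emph{Connections on
parahoric torsors over curves}, Publ. RIMS 53 (2017); arXiv:1702.03623.

\bibitem[BS15]{BS15} V.~Balaji, C.~S.~Seshadri, \emph{Moduli of parahoric
$\cG$-torsors on a compact Riemann surface}, J. Algebraic Geom. 24 (2015).

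\bibitem[Be95]{Be95} K.~Behrend, \emph{Semi-stability of reductive group
schemes over curves}, Math. Ann. 301 (1995).

\bibitem[Bo11]{Bo11} P.~Boalch, \emph{Riemann--Hilbert for tame complex
parahoric connections}, Transform. Groups 16 (2011).

\bibitem[BoS68]{BoS68} A.~Borel, T.~A.~Springer, \emph{Rationality properties
of linear algebraic groups II}, T\^ohoku Math. J. 20 (1968).

\bibitem[BoT65]{BoT65} A.~Borel, J.~Tits, \emph{Groupes r\'eductifs},
Publ. Math. IH\'ES 27 (1965).

\bibitem[BT72]{BT72} F.~Bruhat, J.~Tits, \emph{Groupes r\'eductifs sur un
corps local I}, Publ. Math. IH\'ES 41 (1972).

\bibitem[BT84]{BT84} F.~Bruhat, J.~Tits, \emph{Groupes r\'eductifs sur un
corps local II}, Publ. Math. IH\'ES 60 (1984).

\bibitem[Co05]{Co05} B.~Conrad, \emph{The Keel--Mori theorem via stacks},
notes, 2005.

\bibitem[Co14]{Co14} B.~Conrad, \emph{Reductive group schemes},
Panor. Synth\`eses 42--43 (2014).

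\bibitem[Ha69]{Ha69} G.~Harder, \emph{Minkowskische Reduktionstheorie \"uber
Funktionenk\"orpern}, Invent. Math. 7 (1969).

\bibitem[He10]{He10} J.~Heinloth, \emph{Uniformization of $\cG$-bundles},
Math. Ann. 347 (2010).

\bibitem[He17]{He17} J.~Heinloth, \emph{Hilbert-Mumford stability on
algebraic stacks and applications to $\cG$-bundles on curves},
\'Epijournal G\'eom. Alg\'ebrique 1 (2017), Article 11; arXiv:1609.06058.

\bibitem[HN01]{HN01} Y.~I.~Holla, M.~S.~Narasimhan, \emph{A generalisation of
Nagata's theorem on ruled surfaces}, Compositio Math. 127 (2001).

\bibitem[KM97]{KM97} S.~Keel, S.~Mori, \emph{Quotients by groupoids},
Ann. of Math. 145 (1997).

\bibitem[Ko96]{Ko96} J.~Koll\'ar, \emph{Rational curves on algebraic
varieties}, Springer, 1996.

\bibitem[La75]{La75} S.~G.~Langton, \emph{Valuative criteria for families of
vector bundles on algebraic varieties}, Ann. of Math. 101 (1975).

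\bibitem[Ro26]{Ro26} E.~Roth, \emph{Jordan--H\"older theory for complementary
polyhedra and moduli of parahoric Higgs torsors}, arXiv:2609.17231.

\bibitem[SGA3]{SGA3} M.~Demazure, A.~Grothendieck, \emph{Sch\'emas en
groupes}, Lecture Notes in Math. 151--153, Springer, 1970.

\bibitem[St]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Ti79]{Ti79} J.~Tits, \emph{Reductive groups over local fields},
Proc. Sympos. Pure Math. 33, Part 1 (1979).

\end{thebibliography}

\end{document}
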